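\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qed}{\hfill $\Box$ \par \bigskip}
\newcommand{\pf}{\noindent {\bf Proof:} }
\newcommand{\id}{{\rm id}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Fit}{{\rm Fit}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
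\newcommand{\sS}{\mathsf{S}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Cocycle twisting of Hopf orders and applications to semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, over a large enough valuation ring, every triangular Hopf
order of a twisted group algebra is a twist of a cocommutative Hopf order.
This is applied to complex semisimple Hopf algebras $H$ admitting a Hopf
order over a number ring. If $H$ is weakly group-theoretical, we prove that
it has a normal series with three factors: the dual of a group algebra, a
nilpotent Hopf algebra and a group algebra. In particular, if such an $H$ is
simple, then it is a group algebra or the dual of one. This answers in the
negative the question of Cuadra and Meir on orders of simple twists of group
algebras, for all finite groups and all twists. We finally determine which
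twists of $\CC G$ admit a Hopf order when the Fitting subgroup of $G$ is
abelian.
\end{abstract}

\section*{Introduction}

Much of the arithmetic of a finite group $G$ comes from the subring
$\mathbb{Z}G$ of $\CC G$. A basic instance is Frobenius' theorem that the
degree of an irreducible representation divides $|G|$. Kaplansky's sixth
conjecture predicts the same divisibility for every complex semisimple Hopf
algebra, and Larson proved it in \cite{La} for those admitting a Hopf order
over a number ring. It is therefore natural to ask which semisimple Hopf
algebras admit such an order. Group algebras, their duals and abelian
extensions do. So do Nikshych's Hopf algebras of dimension $4p^2$, which are
not group-theoretical (\cite{CM2}). \par\medskip

The first semisimple Hopf algebras without orders were found by Cuadra and
Meir in \cite{CM1}, among the twists of groups of order $p^2q^2$ constructed
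in \cite{GaN}. In \cite{CM3} they added certain twists of al\-ter\-na\-ting
and symmetric groups. All these Hopf algebras are simple, that is, they have
no proper nontrivial normal Hopf subalgebra. This led them to ask in
\cite{CM3} whether a nontrivial twist of a group algebra which is simple can
ever admit a Hopf order over a number ring. The strongest result known to us
is that of Carnovale, Cuadra and Masut \cite{CCM}. They gave a negative
answer for the twists arising from abelian subgroups of $PSL_2(q)$ and of the
Suzuki groups. They also showed that each finite nonabelian simple group has
{\em some} twist without orders. In the other direction, an order is
constructed in \cite{CM4} for twists supported on an abelian subgroup having
a Lagrangian factor inside an abelian normal subgroup. \par\medskip

One step of our proof resembles the strategy used by Carnovale and Cuadra in \cite{CC}
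to study Brauer groups. One moves a quasi-triangular structure along its
orbit under cocycle twisting until it becomes as simple as possible, and one
carries the module algebras along with it. They show in this way that all
triangular structures on the Hopf algebra $E(n)$ are twists of the one coming
from the group of order two. Here we make the same kind of move {\em inside a
Hopf order}. The difficulty is to find a cocycle without denominators. We
obtain it in Section \ref{twisting} from the unit ball of a spectral norm on
a twisted module algebra (Theorem \ref{untwist}). \par\medskip

In Section \ref{double} we apply this to the Tannakian subcategories of the
category of modules over the Drinfeld double. This yields, in Section
\ref{applications}, our main result (Theorem \ref{main}). Let $H$ be a weakly
group-theoretical semisimple Hopf algebra with a Hopf order over a number
ring. Then there are normal Hopf subalgebras $H_1\subseteq H_2$ of $H$ such
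that $H_1$ is commutative, $H_2/\!/H_1$ is nilpotent and $H/\!/H_2$ is
cocommutative. This resembles the filtration of a commutative finite flat
group scheme by its multiplicative and connected parts. It follows that every
composition factor of $H$ is a group algebra or the dual of one. All twists
of group algebras are weakly group-theoretical, so the question of Cuadra and
Meir is settled without any restriction (Corollary \ref{question}). We know
of no semisimple Hopf algebra which is not weakly group-theoretical. The
classification of finite simple groups is not used. \par\medskip

Finally we show that a twist of $\CC G$ admitting an order must become
trivial modulo the Fitting subgroup of $G$, and that the converse holds when
this subgroup is abelian (Theorem \ref{fitting}). Thus, for a nonabelian
simple group or for $S_n$ with $n\ge5$, {\em no} nontrivial twist admits an
order. \par\medskip

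Three ideas are borrowed. The description of a twist by a module
coalgebra is Movshev's \cite{Mov}. The use of a spectral norm to produce a
model with reduced special fibre is classical for commutative algebras
\cite{BGR}. Proposition \ref{trivial} follows the principle of \cite{CM1},
which is to obtain a fraction by pairing elements of an order with elements
of the dual order.

\section{Notation and preliminaries}

Hopf algebras are finite dimensional, and $H$ denotes a semisimple Hopf
algebra over $\CC$. Its antipode satisfies $S^2=\id$. We write $\Rep\,H$ for
the category of finite dimensional left $H$-modules. For a normal Hopf
subalgebra $K$ we put $H/\!/K=H/HK^+$. Our reference for Hopf algebras is
\cite{Mon}. If $\Lambda\in H$ and $\lambda\in H^*$ are the idempotent
integrals, then $(\dim H)\lambda$ is the regular character, so that
\begin{equation}\label{integrals}
\lambda(\Lambda)=1/\dim H.
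\end{equation}

\subsection{Hopf orders}

A {\it Hopf order} over a subring of the ground field is a finitely generated
projective form of the Hopf algebra over that subring. By a number ring we
mean the ring of integers of a number field.

For each prime $p$ we fix a non-archimedean valued field $\Omega=\Omega_p$ of
characteristic $0$ and residue characteristic $p$ which is algebraically
closed and spherically complete, with value group $\mathbb{R}_{>0}$
(\cite[Chapter 3]{Ro}). We also fix an embedding of fields
$\CC\subseteq\Omega$. Let $\OO$ be the valuation ring, $\mm$ its maximal
ideal and $k=\OO/\mm$, which is algebraically closed. The hypotheses on
$\Omega$ ensure that every finite dimensional $\Omega$-space with an
ultrametric norm has an orthonormal basis (\cite[Chapter 2]{BGR}).

A {\it lattice} is a finitely generated torsion-free, hence free,
$\OO$-module $M$. We put $\ov M=M/\mm M$ and $M_\Omega=M\otimes_\OO\Omega$.
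Since $\OO$ is henselian, an $\OO$-algebra which is a lattice is semiperfect.
Hence idempotents lift modulo $\mm$ and simple modules have projective
covers. Moreover, for a lattice $M$ over such an algebra, the composition
factors of $\ov M$ depend only on $M_\Omega$.

We say that $H$ has {\it good reduction at $p$} if $H\otimes\Omega_p$ has a
Hopf order over $\OO$. Algebraic integers lie in $\OO$, so a Hopf order over
a number ring gives good reduction at every prime. Good reduction passes to
Hopf subalgebras and to quotients, by taking intersections and images.

We need two facts on a Hopf algebra $K$ over $k$ and a finite dimensional
$K$-module algebra $A$. Recall that $A$ is {\it $K$-simple} if it has no
proper nonzero $K$-stable ideal.
\begin{enumerate}
\item[(S1)] If $A$ has no nonzero nilpotent $K$-stable ideal, then it is a
direct product of $K$-simple module algebras (\cite{SV}; see also
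\cite{CSZ}).
\item[(S2)] If $A$ is $K$-simple, then every finite dimensional
$A\#K$-module is projective over $A$ (\cite{Sk}).
\end{enumerate}

\subsection{The Drinfeld double}

Let $D$ be the Drinfeld double of $H$, with canonical quasi-triangular
structure $R$. We identify $\cZ=\Rep\,D$ with the category of left
Yetter-Drinfeld $H$-modules, whose braiding is
$c_{V,U}(v\otimes u)=\sum v_{(-1)}u\otimes v_{(0)}$. Extension of scalars from
$\CC$ to $\Omega$ does not affect simple objects or fusion subcategories, and
we omit it from the notation.

A fusion subcategory $\cA$ of $\cZ$ is of the form $\Rep\,D_\cA$ for a
quotient Hopf algebra $D_\cA$ of $D$. Let $e_\cA\in D$ be the sum of the
primitive central idempotents attached to the simple objects of $\cA$. Let
$$\delta_\cA=\frac{1}{\dim D_\cA}\sum_{V\in{\rm Irr}\,\cA}(\dim V)\chi_V\in D^*$$
be the idempotent integral of $D_\cA^*$. The {\it centralizer} $\cA'$ consists
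of those $V$ such that $c_{U,V}c_{V,U}=\id$ for all $U\in\cA$. The Drinfeld
map $\Phi\colon D^*\to D$, $\varphi\mapsto(\varphi\otimes\id)(R_{21}R)$, is
bijective, as it is for a double over any field. By \cite{Mu},
\begin{equation}\label{muger}
\cA''=\cA,\qquad \Phi(\delta_\cA)=e_{\cA'}.
\end{equation}

We next recall some constructions from \cite[Section 4]{DGNO}. Let
$\cE\subseteq\cZ$ be {\it Tannakian}, that is, braided equivalent to
$\Rep\,G$ for a finite group $G$. The algebra of functions on $G$ gives a
commutative algebra $A$ in $\cE$, on which $G$ acts by automorphisms. For a
fusion subcategory $\cB\supseteq\cE$, the $A$-modules in $\cB$ form a fusion
category $\cB_G$ under $\otimes_A$. The group $G$ acts on it by pull-back,
and the equivariantization $(\cB_G)^G$ is $\cB$.

There is a faithful grading $\cZ_G=\bigoplus_{g\in G}\cZ(g)$, whose
components are permuted by $G$ through conjugation. The component
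$\cZ(1)=(\cE')_G$ is a nondegenerate braided category. For $N$ normal in $G$
and $\cA=\Rep(G/N)$ one has
\begin{equation}\label{crossed}
(\cA')_{G/N}\simeq\Bigl(\bigoplus_{g\in N}\cZ(g)\Bigr)^N.
\end{equation}

A fusion category is {\it nilpotent} if it is the last term of a chain of
fusion subcategories, starting with the trivial one, in which each term is
graded by a finite group and has the previous term as its trivial component.
The category $\Rep\,N$ is nilpotent if the group $N$ is. The target of a
surjective tensor functor with nilpotent source is nilpotent (\cite{GN}). We
call $H$ {\it nilpotent} if $\Rep\,H$ is. In that case, if $H\neq\CC$, the
last nontrivial grading gives a nontrivial central Hopf subalgebra.

We call $H$ {\it weakly group-theoretical} if $\Rep\,H$ is Morita equivalent
to a nilpotent fusion category. For fusion categories this property holds for
$\Rep\,G$ and is inherited by centers, subcategories and quotients
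(\cite[Proposition 4.1]{ENO}). We use it through Natale's theorem \cite{Na2}
that the core of an integral weakly group-theoretical braided fusion category
is pointed. For $\cZ$ it reads as follows.
\begin{enumerate}
\item[(N)] If $H$ is weakly group-theoretical and $\cE\simeq\Rep\,G$ is a
maximal Tannakian subcategory of $\cZ$, then all simple objects of $(\cE')_G$
are invertible.
\end{enumerate}
These objects then form a finite abelian group $W$, on which the double
braiding defines a nondegenerate bicharacter $b$.

\section{Cocycle twisting over a valuation ring}\label{twisting}

Let $G$ be a finite group. A {\it twist} for its group algebra, or
equivalently a $2$-cocycle on the dual, is a normalized invertible element
$J$ of the tensor square satisfying
$$(J\otimes1)(\Delta\otimes\id)(J)=(1\otimes J)(\id\otimes\Delta)(J).$$
The twisted Hopf algebra has the same product and the coproduct
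$\Delta^J=J\Delta(\cdot)J^{-1}$. It is triangular with $R_J=J_{21}J^{-1}$. The
twists $J^u=(u\otimes u)J\Delta(u)^{-1}$, for $u$ invertible with
$\varepsilon(u)=1$, are {\it gauge equivalent} to $J$. We call $J$
{\it trivial} if it is gauge equivalent to $1\otimes1$. This happens if and
only if $R_J=1\otimes1$ (\cite{EG}). \par\smallskip

In this section we fix a prime $p$, a twist $J$ for $\Omega G$, and a Hopf
order $X$ of $(\Omega G)^J$ over $\OO$ such that $R_J\in X\otimes X$.

Let $C$ be the right regular module $\Omega G$, with coproduct
$\Delta_C(c)=\Delta(c)J^{-1}$. It is a right $(\Omega G)^J$-module coalgebra,
and left multiplication by $G$ preserves this structure. Its dual $A=C^*$ is a
left module algebra, namely the twist of the algebra of functions on $G$. In
particular, $A$ has no proper nonzero stable ideal and its invariants are the
scalars. Moreover $ab=\sum(R_J^{(2)}b)(R_J^{(1)}a)$ for $a,b\in A$. Since
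$R_J\in X\otimes X$, it follows that
\begin{equation}\label{commute}
MN=NM\quad\mbox{for all $X$-submodules $M,N$ of $A$.}
\end{equation}

\begin{lemma}\label{ball}
There is an $X$-stable $\OO$-subalgebra $\sA\subseteq A$ which is a lattice
spanning $A$, and such that $\ov\sA$ has no nonzero nilpotent $\ov X$-stable
ideal.
\end{lemma}
\pf Choose a submultiplicative ultrametric norm $\|\cdot\|$ on $A$, for
instance an operator norm in the regular representation. For a finitely
generated $X$-submodule $M\subseteq A$, let $\|M\|$ be the largest norm of its
elements. Put
$$\rho(M)=\lim_{m\to\infty}\|M^m\|^{1/m}.$$
The limit exists by submultiplicativity, and $\rho(M^m)=\rho(M)^m$. By
(\ref{commute}) we have $(MN)^m=M^mN^m$ and $(M+N)^m=\sum_iM^iN^{m-i}$. Hence
$$\rho(MN)\le\rho(M)\rho(N),\qquad \rho(M+N)=\max\{\rho(M),\rho(N)\}.$$

Define $\nu(a)=\rho(Xa)$. As $\Delta^J(X)\subseteq X\otimes X$, we have
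$X(ab)\subseteq(Xa)(Xb)$. Thus $\nu$ is a submultiplicative ultrametric
seminorm, with $\nu(1)=1$ and $\nu(xa)\le\nu(a)$ for $x\in X$. Its kernel is a
proper stable ideal, so $\nu$ is a norm.

Let $\sA=\{a\mid\nu(a)\le1\}$. This is an $X$-stable subalgebra. An
orthonormal basis for $\nu$ is an $\OO$-basis of $\sA$, and
$\mm\sA=\{a\mid\nu(a)<1\}$. Suppose that the class of $a\in\sA$ lies in a
nilpotent stable ideal. Then $(Xa)^m\subseteq\mm\sA$ for some $m$. The module
$(Xa)^m$ is finitely generated, so $\nu(a)^m=\rho((Xa)^m)<1$. Therefore
$a\in\mm\sA$. \qed

\begin{lemma}\label{galois}
The $\ov\sA\#\ov X$-module $\ov\sA$ is simple. It is free of rank one over
$\ov X$, and it is an $\ov X^*$-Galois extension of $k$.
\end{lemma}
\pf By (S1), $\ov\sA$ is a product of $\ov X$-simple module algebras. Lift the
unit of one factor to an idempotent $e\in\sA$. The direct summands
$e\sA(1-e)$ and $(1-e)\sA e$ of $\sA$ vanish modulo $\mm$. Hence they vanish,
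and $e$ is central.

Let $\gamma\colon\sA\to\sA\otimes X^*$ be the coaction corresponding to the
action of $X$. The idempotents $\gamma(e)$ and $e\otimes1$ commute and are
congruent modulo $\mm$, so they are equal. Thus $e$ is invariant, which forces
$e=1$. This shows that $\ov\sA$ is $\ov X$-simple. By (\ref{commute}) its
stable left ideals are two-sided, and the first assertion follows.

Let $n=|G|$. By Burnside's theorem the map
$\ov\sA\#\ov X\to{\rm End}_k(\ov\sA)$ is surjective. Both algebras have
dimension $n^2$, so it is bijective. By Schur's lemma the invariants of
$\ov\sA$ are the scalars, and the extension is Galois by
\cite[Theorem 8.3.3]{Mon}. Finally, $\ov\sA\#\ov X$ is isomorphic as a left
$\ov X$-module both to $\ov X^{\,n}$ and to $\ov\sA^{\,n}$. The Krull-Schmidt
theorem gives $\ov\sA\cong\ov X$. \qed

\begin{theorem}\label{untwist}
There is an invertible $u\in\Omega G$ with $\varepsilon(u)=1$ such that
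$Y=uXu^{-1}$ is a Hopf order of the untwisted group algebra $\Omega G$, and
$J^u$ is an invertible element of $Y\otimes Y$.
\end{theorem}
\pf Let $\sC\subseteq C$ be the lattice dual to $\sA$. It is a right
$X$-module coalgebra. Since $\ov X$ is a Frobenius algebra, Lemma
\ref{galois} shows that $\ov\sC$ is free of rank one over $\ov X$. By
Nakayama's lemma $\sC=uX$ for some $u$. This element is invertible because
$\sC$ spans $\Omega G$. Since $\varepsilon(\sC)=\OO$, we may assume that
$\varepsilon(u)=1$. Write $\Delta_C(u)=(u\otimes u)F$, so that
$$F=(u\otimes u)^{-1}\Delta(u)J^{-1}\in X\otimes X.$$

The transpose of the Galois map of $\ov\sA$ is
$$\ov\sC\otimes\ov X\to\ov\sC\otimes\ov\sC,\qquad
ux\otimes y\mapsto(u\otimes u)F\Delta^J(x)(1\otimes y).$$
It is surjective, so $F$ is invertible modulo $\mm$, and hence in
$X\otimes X$. For $x\in X$ we now have
$$\Delta(uxu^{-1})=(u\otimes u)F\Delta^J(x)F^{-1}(u\otimes u)^{-1}\in Y\otimes Y.$$
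The antipode of $\Omega G$ is a convolution power of the identity, so it
preserves $Y$ as well. Lastly, $J^u=(u\otimes u)F^{-1}(u\otimes u)^{-1}$. \qed

\begin{corollary}\label{inertia}
The lattice $\sA$ is stable under the automorphisms of $A$ given by $G$. There
is a normal $p$-subgroup $N_p$ of $G$ with the following properties:
\begin{enumerate}
\item[(i)] The automorphisms given by $N_p$ induce the identity on $\ov\sA$;
\item[(ii)] For every normal subgroup $N\supseteq N_p$, the characteristic
function of $N$ belongs to $X^*$.
\end{enumerate}
\end{corollary}
\pf The dual $Y^*$ is an order in the algebra of functions on $G$. Its
elements are integral over $\OO$, so they take values in $\OO$. This means
that $G\subseteq Y$. Let $N_p$ be the normal subgroup of those $g$ such that
$g-1\in\mm Y$. If $g\in N_p$ has order $m$ prime to $p$, then
$1+g+\cdots+g^{m-1}$ is a unit of $Y$ annihilating $g-1$, so $g=1$. Thus $N_p$
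is a $p$-group. As $\sC=Yu$, left multiplication by $G$ preserves $\sC$, and
$N_p$ acts trivially on $\ov\sC$. This proves the first assertion and
{\it (i)}.

The commutative ring $Y^*$ is a product of local rings with residue field $k$.
Two elements of $G$ define characters of the same factor if and only if they
are congruent modulo $\mm Y$. Hence the primitive idempotents of $Y^*$ are the
characteristic functions of the cosets of $N_p$. So the characteristic
function of $N$ lies in $Y^*$. Being a class function, it is unchanged under
conjugation by $u$, and it lies in $X^*$. \qed

\section{Reduction of the Drinfeld double}\label{double}

In this section $H$ has good reduction at every prime. For each $p$ we fix a
Hopf order of $H\otimes\Omega_p$ and denote its Drinfeld double by
$\sD=\sD_p$. It is a Hopf order of $D\otimes\Omega_p$, and
$R\in\sD\otimes\sD$. Since $\ov\sD$ is a double, its Drinfeld map is
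bijective, so $\Phi(\sD^*)=\sD$. We write $\sD_\cA$ for the image of $\sD$ in
$D_\cA\otimes\Omega_p$.

\begin{definition}
A fusion subcategory $\cA\subseteq\cZ$ is {\em \'etale at $p$} if
$\delta_\cA\in\sD_p^*$, and {\em open at $p$} if $e_\cA\in\sD_p$. It is
{\em \'etale} if it is \'etale at every prime.
\end{definition}

\begin{lemma}\label{open}
Let $\cA$ be a fusion subcategory of $\cZ$.
\begin{enumerate}
\item[(i)] $\cA$ is \'etale at $p$ if and only if $\cA'$ is open at $p$;
\item[(ii)] If $P_\Omega\in\cA$ for some nonzero projective $\sD_p$-lattice
$P$, then $\cA$ is open at $p$;
\item[(iii)] There is a largest \'etale subcategory of $\cZ$.
\end{enumerate}
\end{lemma}
\pf {\it (i)} This follows from (\ref{muger}) and $\Phi(\sD^*)=\sD$.
\par\smallskip

{\it (ii)} Evaluation gives a surjection
$P^*\otimes P\otimes\sD_\cA\to\sD_\cA$. Its source is a projective
$\sD$-module. It splits because it is a map of $\sD_\cA$-modules. So
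$\sD_\cA$ is projective over $\sD$, and $\sD\to\sD_\cA$ has a $\sD$-linear
section. Over $\Omega$ such a section is unique and sends $1$ to $e_\cA$.
\par\smallskip

{\it (iii)} The trivial subcategory is \'etale, and $\cZ$ has finitely many
fusion subcategories. The characters of $D$ commute. Hence
$\delta_\cA\delta_\cB$ is the idempotent integral attached to the subcategory
generated by $\cA$ and $\cB$, which is therefore \'etale if $\cA$ and $\cB$
are. \qed

\begin{proposition}\label{trivial}
If $\cA$ is \'etale, then the image of $R$ in $D_\cA\otimes D_\cA$ is
$1\otimes1$.
\end{proposition}
\pf Denote this image by $R_\cA$. The map
$\varphi\mapsto(\varphi\otimes\id)(R_\cA)$ is a Hopf algebra map from
$(D_\cA^*)^{cop}$ onto a Hopf subalgebra $Q$ of $D_\cA$. It sends $\delta_\cA$
to the idempotent integral of $Q$. On the other hand, the restriction of
$\delta_\cA$ to $Q$ is the idempotent integral of $Q^*$. By (\ref{integrals}),
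$$(\delta_\cA\otimes\delta_\cA)(R)=1/\dim Q.$$
The left hand side lies in $\OO$ for every prime $p$. Hence $Q=\CC$ and
$R_\cA=1\otimes1$. \qed

From now on $\cT$ denotes the largest \'etale subcategory. By Proposition
\ref{trivial}, $D_\cT$ is cocommutative. So it is a group algebra
$\CC\Gamma$, and $\cT=\Rep\,\Gamma$ is Tannakian. Our aim is to show that $R$
also acts trivially on $U\otimes V$ for $U\in\cT$ and $V\in\cT'$. For this we
need an integral version of the categories $\cB_G$. \par\medskip

Let $\cE\simeq\Rep\,G$ be any Tannakian subcategory. The forgetful functor of
$\cE$ is a fibre functor on $\Rep\,G$, so $D_\cE\cong(\CC G)^J$ as a
triangular Hopf algebra, for some twist $J$. Section \ref{twisting} applies to
$X=\sD_\cE$. It provides a lattice $\sA$ in the algebra $A$ and a subgroup
$N_p$.

For a fusion subcategory $\cB\supseteq\cE$ put $\sS=\sA\#\sD_\cB$. The finite
dimensional $\sS_\Omega$-modules are the objects of $\cB_G$. As over a field,
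the rule $m\cdot a=\sum(R^{(2)}a)(R^{(1)}m)$ makes every $\sS$-module into an
$\sA$-bimodule, and the $\sS$-modules form a monoidal category under
$\otimes_\sA$. By Lemma \ref{galois} the $\sS$-module $\ov\sA$ is simple.

Let $M$ be an $\sS$-lattice. By (S2), $\ov M$ is a projective left
$\ov\sA$-module. Lifting it to a projective $\sA$-module and using Nakayama's
lemma, we see that $M$ is projective over $\sA$. Consequently, {\it the tensor
product over $\sA$ of two $\sS$-lattices is again a lattice}.

\begin{lemma}\label{action}
Assume that the simple objects of $(\cE')_G$ are invertible, and let $W$ be
the group they form. Then $N_p$ fixes every element of $W$ of order prime to
$p$.
\end{lemma}
\pf Take $\cB=\cE'$ and choose an $\sS$-lattice $M_w$ spanning each $w\in W$.
For $v,w\in W$, the element $R_{21}R$ induces the scalar $b(v,w)$ on the
nonzero lattice $M_v\otimes_\sA M_w$. Thus the class of $b(v,w)$ in $k$
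depends only on the modules $\ov M_v$ and $\ov M_w$.

Let $g\in N_p$. The pull-back of $M_w$ defining the action of $g$ is a lattice
spanning $gw$. By Corollary \ref{inertia}{\it (i)} it has the same reduction
as $M_w$. Hence the root of unity $b(v,gw-w)$ is congruent to $1$ modulo
$\mm$, so its order is a power of $p$. This holds for all $v$ and $b$ is
nondegenerate, so the order of $gw-w$ is a power of $p$. If $w$ has order
prime to $p$, then so does $gw-w$, and $gw=w$. \qed

\begin{proposition}\label{nilpotent}
If $H$ is weakly group-theoretical, then $(\cT')_\Gamma$ is nilpotent.
\end{proposition}
\pf Choose a maximal Tannakian subcategory $\cE\simeq\Rep\,G$ containing
$\cT$. Then $\Gamma=G/N$ for a normal subgroup $N$. Let $\widetilde N$ be the
product of the $N_p$, which is direct. The integral attached to
$\Rep(G/\widetilde N)$ is the characteristic function of $\widetilde N$. By
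Corollary \ref{inertia}{\it (ii)} this subcategory is \'etale, so it is
contained in $\cT$. Therefore $N\subseteq\widetilde N$. In particular, $N$ is
nilpotent and its Sylow $p$-subgroup lies in $N_p$.

By (N), Lemma \ref{action} applies. It shows that, for each prime $q$, the
group $N$ acts on the Sylow $q$-subgroup of $W$ through a $q$-group. Hence
there is a chain of $N$-stable subgroups $W=W^0\supset\cdots\supset W^s=0$
with trivial action on its factors. Let $N=N^0\supset\cdots\supset N^r=1$ be a
central series.

We now use (\ref{crossed}). Since $N$ centralizes $N^i/N^{i+1}$, the category
$(\bigoplus_{g\in N^i}\cZ(g))^N$ is graded by $N^i/N^{i+1}$. Its trivial
component is the analogous category for $N^{i+1}$. For $i=r$ we reach
$\cZ(1)^N$. In the same way, the $N$-equivariantization of the subcategory of
$\cZ(1)$ spanned by $W^j$ is graded by $W^j/W^{j+1}$, and its trivial
component is the one for $W^{j+1}$. For $j=s$ we reach $\Rep\,N$, which is
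nilpotent. \qed

\begin{lemma}\label{cover}
Let $\cE\subseteq\cB$ and $\sS$ be as above, and assume that $\cB_G$ is
nilpotent. Let $P$ be the projective cover of the simple $\sS$-module
$\ov\sA$. Then every composition factor of $\ov P$ is isomorphic to $\ov\sA$.
\end{lemma}
\pf Let $\cK$ be a full subcategory of $\cB_G$ spanned by some of the simple
objects. Denote by $P_\cK$ the image of $P$ under the projection of $P_\Omega$
onto its largest summand lying in $\cK$. Every map from $P$ to a lattice $M$
with $M_\Omega\in\cK$ factors through $P_\cK$.

We prove the assertion for $P_\cK$ by induction, as $\cK$ runs through a chain
exhibiting the nilpotency of $\cB_G$. If $\cK$ is trivial, then
$(P_\cK)_\Omega$ is a multiple of $\sA_\Omega$ and the assertion holds.

Let $\cK=\bigoplus_t\cK_t$ be graded by a finite group, and assume the
assertion for $\cK_1$. The lattices $P_\cK$ and $\bigoplus_tP_{\cK_t}$ span the
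same module, so it suffices to consider a nonzero $M=P_{\cK_t}$. Since $P$ has
a unique maximal submodule, $\ov M$ maps onto the unit object $\ov\sA$. Let
$m$ be the order of $t$. The $m$-th tensor power $M^{\otimes m}$ over $\sA$ is
a lattice spanning an object of $\cK_1$. Applying $\ov M\to\ov\sA$ to all
factors but the first, we get a surjection $M^{\otimes m}\to\ov M$.

By projectivity, the surjection $P\to\ov M$ lifts to a map
$P\to M^{\otimes m}$, and the latter factors through $P_{\cK_1}$. Hence
$\ov M$ is a quotient of $\ov{P_{\cK_1}}$, and the induction hypothesis
applies. \qed

\begin{theorem}\label{flip}
Let $H$ be weakly group-theoretical. For all $U\in\cT$ and $V\in\cT'$, both
$c_{U,V}$ and $c_{V,U}$ are the usual flip.
\end{theorem}
\pf Let $\cU$ consist of those $V\in\cZ$ such that $R$ acts trivially on
$U\otimes V$ for all $U\in\cT$. It is closed under sums, summands and tensor
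products, so it is a fusion subcategory.

Consider the algebra map $f\colon D_\cT^*\to D$,
$\varphi\mapsto(\varphi\otimes\id)(R)$, and the idempotent
$z=f(\delta_\cT)$. Since $f(\varphi)z=\varphi(1)z$, any module on which $z$
acts as the identity belongs to $\cU$. By Proposition \ref{trivial}, $z$ acts
as the identity on the objects of $\cT$.

Fix a prime $p$. Then $z\in\sD$ because $\cT$ is \'etale. By Proposition
\ref{nilpotent} we may apply Lemma \ref{cover} with $\cE=\cT$ and $\cB=\cT'$.
The idempotent $1-z$ annihilates $\ov\sA$. So it annihilates every composition
factor of $\ov P$, hence $\ov P$, and hence $P$. Thus $P_\Omega\in\cU$.

Now $\sS$ is a free left $\sD_{\cT'}$-module, and $\sD_{\cT'}$ is a direct
factor of $\sD$ by Lemma \ref{open}{\it (i)}. So $P$ is projective over $\sD$.
By Lemma \ref{open}{\it (ii)}, $\cU$ is open at $p$.

Since $p$ is arbitrary, $\cU'$ is \'etale. Therefore $\cU'\subseteq\cT$, that
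is, $\cT'\subseteq\cU$. This is the assertion on $c_{U,V}$, and
$c_{V,U}=c_{U,V}^{-1}$. \qed

\section{Hopf algebras admitting orders}\label{applications}

\subsection{Normal Hopf subalgebras}

Let $L\in\cZ$ be $H$ with the adjoint action and the coaction $\Delta$. It
represents the functor $V\mapsto{\rm Hom}_H(V,\CC)$ on $\cZ$. The product of
$H$ is unchanged by composition with $c_{L,L}$. For a fusion subcategory
$\cA$, let $\pi_\cA\colon H\to D_\cA$ be the natural map and put
$$K_\cA=\Bigl\{h\in H\Bigm|\sum h_{(1)}\otimes\pi_\cA(h_{(2)})=h\otimes1\Bigr\}.$$
This is a subalgebra of $H$ and a subobject of $L$. The next lemma does not
involve orders.

\begin{lemma}\label{normal}
The largest subobject of $L$ lying in $\cA'$ is $K_\cA$. If $c_{K_\cA,U}$ is
the flip for all $U\in\cA$, then $K_\cA$ is a normal Hopf subalgebra of $H$
and $H/\!/K_\cA\cong\pi_\cA(H)$.
\end{lemma}
\pf Let $V$ be a subobject of $L$ and let $U\in\cA$. A colinear map into
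$U\otimes L$ is determined by its composite with $\id\otimes\varepsilon$,
because $u\otimes h\mapsto\sum u_{(-1)}h\otimes u_{(0)}$ is bijective. For the
two maps $c_{V,U}$ and $c_{U,V}^{-1}$ from $V\otimes U$ to $U\otimes L$, these
composites send $h\otimes u$ to $hu$ and to $\varepsilon(h)u$ respectively. So
$V\in\cA'$ if and only if $\pi_\cA(h)=\varepsilon(h)1$ for all $h\in V$. As
$V$ is a left coideal, this is equivalent to $V\subseteq K_\cA$.

The second hypothesis says that
$\sum\pi_\cA(h_{(1)})\otimes h_{(2)}=1\otimes h$ for $h\in K_\cA$. The left and
right coinvariants of $\pi_\cA$ have the same dimension, since the antipode
exchanges them. Hence they coincide. This means that $\pi_\cA$ is a normal
Hopf algebra map with Hopf kernel $K_\cA$. \qed

\begin{theorem}\label{main}
Let $H$ be a weakly group-theoretical complex semisimple Hopf algebra. Assume
that $H$ admits a Hopf order over a number ring or, more generally, that it
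has good reduction at every prime. Then there are normal Hopf subalgebras
$H_1\subseteq H_2$ of $H$ such that:
\begin{enumerate}
\item[(i)] $H_1$ is the dual of a group algebra;
\item[(ii)] $H_2/\!/H_1$ is nilpotent;
\item[(iii)] $H/\!/H_2$ is a group algebra.
\end{enumerate}
\end{theorem}
\pf Put $H_1=K_{\cT'}$ and $H_2=K_\cT$. Since $\cT\subseteq\cT'$, we have
$H_1\subseteq H_2$. By Lemma \ref{normal}, $H_1\in\cT$ and $H_2\in\cT'$. By
the same lemma and Theorem \ref{flip}, both are normal Hopf subalgebras.

The braiding $c_{H_1,H_1}$ is the flip, so $H_1$ is commutative. This gives
{\it (i)}. The quotient $H/\!/H_2\cong\pi_\cT(H)$ is a Hopf subalgebra of
$\CC\Gamma$. This gives {\it (iii)}.

For {\it (ii)}, identify $Q=H_2/\!/H_1$ with the Hopf subalgebra
$\pi_{\cT'}(H_2)$ of $D_{\cT'}$. The restriction functor $\cT'\to\Rep\,Q$ is
surjective. Let $A\in\cT$ be the algebra of functions on $\Gamma$ and let
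$e\in A$ be a primitive idempotent. The Hopf algebra $Q$ acts trivially on
$A$. Hence $eV$ is a $Q$-module for every $A$-module $V$ in $\cT'$.

By Theorem \ref{flip} the left and right actions of $A$ on such a $V$
coincide, so that $e(V\otimes_AV')\cong eV\otimes eV'$. Thus $V\mapsto eV$ is
a tensor functor $(\cT')_\Gamma\to\Rep\,Q$. It sends a free module
$A\otimes U$ to the restriction of $U$, so it is surjective. By Proposition
\ref{nilpotent}, $\Rep\,Q$ is nilpotent. \qed

The composition factors of $H$ are obtained by passing repeatedly to a normal
Hopf subalgebra and to the corresponding quotient. They do not depend on the
choices made (\cite{Na1}).

\begin{corollary}\label{factors}
With hypotheses as in Theorem \ref{main}, every composition factor of $H$ is
the group algebra of a finite simple group or the dual of one.
\end{corollary}
\pf The hypotheses pass to Hopf subalgebras and quotients, so we may assume
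that $H$ is simple. Then $H$ is one of the three factors in Theorem
\ref{main}. If it is the nilpotent one, it has a nontrivial central Hopf
subalgebra, which must be all of $H$. In every case $H$ is commutative or
cocommutative, and the corresponding group is simple. \qed

\subsection{Twists of group algebras}

Let $G$ be a finite group, $J$ a twist for $\CC G$ and $H=(\CC G)^J$. The
triangular structure $R_J$ embeds $\Rep\,H\simeq\Rep\,G$ into $\cZ$ as a
Tannakian subcategory $\cE$, and $D_\cE=H$.

\begin{proposition}\label{local}
The Hopf algebra $(\CC G)^J$ has good reduction at $p$ if and only if $J$ is
gauge equivalent over $\Omega$ to an invertible element of $Y\otimes Y$, for
some Hopf order $Y$ of $\Omega G$.
\end{proposition}
\pf Assume good reduction at $p$. The image $\sD_\cE$ of the double of an
order is a Hopf order whose tensor square contains $R_J$, so Theorem
\ref{untwist} applies. Conversely, if $J^u$ is invertible in $Y\otimes Y$,
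then $Y$ is a Hopf order of $(\Omega G)^{J^u}\cong(\Omega G)^J$. \qed

We denote by $\Fit(G)$ the Fitting subgroup, that is, the largest nilpotent
normal subgroup of $G$.

\begin{theorem}\label{fitting}
Let $J$ be a twist for $\CC G$.
\begin{enumerate}
\item[(i)] If $(\CC G)^J$ admits a Hopf order over a number ring, then the
image of $J$ is a trivial twist for $\CC[G/\Fit(G)]$.
\item[(ii)] If the image of $J$ is a trivial twist for $\CC[G/B]$, for some
abelian normal subgroup $B$, then $(\CC G)^J$ admits a Hopf order over a
cyclotomic ring of integers.
\end{enumerate}
In particular, when $\Fit(G)$ is abelian the condition in {\it (i)} is
necessary and sufficient. When $\Fit(G)=1$, no nontrivial twist of $\CC G$
admits a Hopf order over a number ring.
\end{theorem}
\pf {\it (i)} Each $N_p$ is contained in $\Fit(G)$. By Corollary
\ref{inertia}{\it (ii)} the subcategory $\Rep(G/\Fit(G))$ of $\cE$ is \'etale.
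Now apply Proposition \ref{trivial}. \par\smallskip

{\it (ii)} Let $\cA=\Rep(G/B)\subseteq\cE$ and $K=K_\cA$. By hypothesis, $R_J$
acts trivially on the tensor product of any two $G/B$-modules, and
$\pi_\cA(H)$ is a group algebra. The description of $K$ in Lemma \ref{normal}
involves only the tensor category $\Rep\,G$ and its center. So, as a
$G$-module, $K$ does not depend on $J$. For $J=1\otimes1$ it is $\CC B$ with
the conjugation action. Since $B$ is abelian, $K$ is therefore a
$G/B$-module.

For $U\in\cA$ the braiding $c_{U,K}$ is given by $R_J$, so it is the flip. So
is its inverse $c_{K,U}$. By Lemma \ref{normal}, $K$ is a normal Hopf
subalgebra and $H/\!/K$ is a group algebra. The map $c_{K,U}$ depends only on
the $H$-module structure of $U$. Hence $c_{K,K}$ is the flip as well, and $K$
is commutative.

Thus $H$ is an abelian extension. It is a bicrossed product, determined by a
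class in a cohomology group with coefficients in $\CC^*$, and this group is
finite by the Kac exact sequence (\cite{Ma}). Now $\CC^*$ is the product of
the group of roots of unity and a $\mathbb{Q}$-vector space, and the second
factor cannot contribute to a finite group. So the cocycles can be chosen with
values in roots of unity. The standard basis of the bicrossed product then
spans a Hopf order over a cyclotomic ring of integers. \qed

\begin{corollary}\label{question}
If $J$ is a nontrivial twist and $(\CC G)^J$ is a simple Hopf algebra, then
$(\CC G)^J$ admits no Hopf order over any number ring.
\end{corollary}
\pf Suppose that $H=(\CC G)^J$ admits one. By Corollary \ref{factors}, $H$ is
commutative or it is the group algebra of a simple group. In the first case
$G$ is abelian and $H=\CC G$, so $G$ has prime order. In the second case
$\Rep\,G\simeq\Rep\,H$ has no proper nontrivial fusion subcategory. In both
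cases $G$ is simple. A cyclic group has only trivial twists, and a nonabelian
simple group has trivial Fitting subgroup. By Theorem \ref{fitting}, $J$ is
trivial, a contradiction. \qed

\begin{example}
{\normalfont Let $J$ come from a $2$-cocycle $\omega$ on the character group
of an abelian subgroup $M$ of $G$. The condition in Theorem
\ref{fitting}{\it (i)} says that $\omega$ is symmetric on the characters which
are trivial on $M\cap\Fit(G)$. \par\smallskip

i) For the groups of order $p^2q^2$ in \cite{CM1}, for $A_n$ and $S_n$ with
$n\ge5$, and for all nonabelian simple groups, the relevant intersection is
trivial. No nontrivial twist of this kind admits an order. \par\smallskip

ii) For $G=S_4$ and $M=\langle(12),(34)\rangle$ the intersection has order
$2$. The characters trivial on it form a cyclic group, so the condition holds.
Since $\Fit(S_4)$ is abelian, this twist admits an order.}
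\end{example}

\begin{remark}
{\normalfont The hypothesis that $H$ is weakly group-theoretical enters
Theorem \ref{main} only through (N), and we do not know how to remove it.
Proposition \ref{local}, Theorem \ref{fitting} and Corollary \ref{question}
hold for all finite groups and all twists.}
\end{remark}

\end{document}
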